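\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\mO}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A short proof that the operadic plus-construction is a nullification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chataur, Rodr\'{\i}guez, and Scherer obtained the plus-construction of
algebras over an admissible operad as the nullification with respect to
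a universal acyclic algebra $\U$. We deduce their theorem from one long
exact sequence, by viewing $\U$ as the cofibre of an endomorphism of a
free algebra. The proof needs no Hurewicz theorem, no bar construction,
no model for the cone of $\U$, and no existence theorem for
localizations. The original statement presupposes that the largest
perfect subalgebra of $\pi_0$ is an ideal. We show that this can fail,
and we also prove the form of the theorem which holds in all cases.
\end{abstract}

\section*{Introduction}

Quillen's plus-construction kills the perfect radical of the fundamental
group of a space and leaves its homology unchanged. Additive versions
are due to T.~Pirashvili \cite{Pi} for simplicial algebras and to
M.~Livernet \cite{Li} for algebras over a rational operad. Later
T.~Lawson \cite{La} treated algebras over operads in symmetric spectra,
and F.~Hebestreit and P.~Scholze \cite{HS} studied the related quotients
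of connective $E_k$-rings by idempotent ideals.

For spaces, J.~Berrick and C.~Casacuberta \cite{BC} identified the
plus-construction with the nullification with respect to an explicit
two-dimensional acyclic space. D.~Chataur, J.~L.~Rodr\'{\i}guez, and
J.~Scherer \cite{CRS} built an analogous algebra $\U$ over any
admissible operad $\mO$. The purpose of this note is to give a short
proof of their main result, \cite[Theorem~3.1]{CRS}. We write $\mP L$
for the stable term of the transfinite derived series of $L$, which they
call the maximal perfect ideal.

\medskip

\noindent{\bf Theorem \ref{plus}}.
{\it Let $\mO$ be an admissible operad and let $A$ range over the
$\mO$-algebras for which $\mP\pi_0(A)$ is an ideal. The
$\U$-nullification $A\to A^+$ exists and is a functorial
plus-construction:
\begin{itemize}
\item[(i)] $A^+\simeq\Cof\bigl(\coprod_{f\in\Hom(\U,A)}\U\to A\bigr)$;
\item[(ii)] $\pi_0(A^+)\cong\pi_0(A)/\mP\pi_0(A)$;
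\item[(iii)] $H^Q_*(A)\cong H^Q_*(A^+)$.
\end{itemize}}

That $\mP\pi_0(A)$ is an ideal is taken for granted in \cite{CRS}, and
(ii) has no meaning otherwise. It is automatic for associative,
commutative, Lie, and Leibniz algebras and their versions up to
homotopy. It is not automatic for every admissible operad, and in
Section~4 we give an algebra for which even (i) is false. The next
statement covers all algebras. Here $\bP L$ is the smallest ideal $I$
with $\mP(L/I)=0$; it equals $\mP L$ whenever $\mP L$ is an ideal.

\medskip

\noindent{\bf Theorem \ref{general}}.
{\it Over any admissible operad, the $\U$-nullification $A\to A^+$
exists for every $A$ and is functorial. It induces an isomorphism in
Quillen homology, and $\pi_0(A^+)\cong\pi_0(A)/\bP\pi_0(A)$. It is the
cofibre in {\rm(i)} if and only if $\mP\pi_0(A)$ generates the ideal
$\bP\pi_0(A)$.}

\medskip

The algebra $\U$, its relation with $\mP$, and the plan of showing that
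the cofibre in (i) is $\U$-null all come from \cite{CRS}, following
\cite{BC}. The difficulty is to recognize the $\U$-null algebras. In
\cite{CRS} the suspension of $\U$ is shown to be contractible by an
operadic Hurewicz theorem, which rests on the bar--cobar resolution and
on Livernet's work. It is then asserted that $[\U,B]$ is trivial exactly
when $\mP\pi_0(B)=0$, and $\pi_0$ of the cofibre is computed from an
explicit cone on $\U$. The functor itself is supplied by P.~Hirschhorn's
localization theorem \cite{Hir}, which requires left properness.

We use instead the fact that $\U$ is the cofibre of an endomorphism
$x\mapsto x-p(x)$ of a free algebra, where $p$ vanishes on each
coordinate axis. Such an endomorphism induces the identity on the higher
homotopy groups of mapping spaces, because a homomorphism out of a
finite product is determined on the factors. This is the classical
argument by which commutators and Whitehead products suspend to zero.
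One long exact sequence then determines the $\U$-null algebras, and the
rest is formal.

The first two sections fix notation and recall standard facts. Section~3
contains the proof of Theorem~\ref{plus}. Section~4, on which that proof
does not depend, deals with the case where $\mP\pi_0(A)$ is not an
ideal.

\section{Algebras over an operad and perfect subalgebras}

Our conventions are those of \cite{CRS}. We fix a commutative ring $R$
and an operad $\mO$ in chain complexes of $R$-modules, concentrated in
non-negative degrees, with $\mO(0)=0$ and $\mO(1)=R$. We write $\pi_*$
for the homology of the underlying complex of an algebra, and
$\mO(x,y,\dots)$ for the free algebra on the listed generators.

\heading{Homotopy of algebras.}
We assume that $\mO$ is {\it admissible}: freely adjoining generators
$x,y$ with $dy=x$ to any algebra is a quasi-isomorphism. The
$\mathbb Z$-graded $\mO$-algebras then form a model category whose weak
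equivalences are the quasi-isomorphisms and whose fibrations are the
surjections \cite{Hin}. It is pointed by the zero algebra, and all its
objects are fibrant. As in \cite{CRS}, the algebras whose
plus-construction we take are $\mathbb N$-graded. Only the targets of
mapping spaces, denoted by $Z$, may be unbounded.

By attaching cells of non-negative degree, a map $f\colon X\to Y$ of
$\mathbb N$-graded algebras factors functorially as a cofibration
$X\to Y'$ followed by a trivial fibration $Y'\to Y$, with $Y'$ again
$\mathbb N$-graded. For $X$ cofibrant, the push-out
$\Cof(f)=Y'\amalg_X0$ is a functorial model for the homotopy cofibre.

A {\it discrete} algebra is one concentrated in degree $0$, that is, a
$\pi_0\mO$-algebra in $R$-modules. On $\mathbb N$-graded algebras,
$\pi_0$ is left adjoint to the inclusion of the discrete ones, so it
preserves push-outs. Hence
\begin{equation}\label{pizero}
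\pi_0\Cof(f)\cong\pi_0(Y)/\langle\operatorname{im}\pi_0f\rangle,
\end{equation}
where $\langle S\rangle$ is the ideal generated by $S$.

\heading{Quillen homology.}
Let $A^2$ be the ideal of $A$ spanned by the values of the operations of
arity at least $2$, and put $QA=A/A^2$. The Quillen homology $H^Q_*(A)$
is the homology of $Q$ applied to a cofibrant replacement of $A$. The
right adjoint of $Q$ equips a complex with zero operations, so $Q$ is a
left Quillen functor. In particular a cofibre sequence gives a long
exact sequence in $H^Q_*$.

\heading{Perfect algebras.}
A discrete algebra $L$ is {\it perfect} if $L=L^2$. The derived series
of $L$ is obtained by iterating $S\mapsto S^2$ and taking intersections
at limit ordinals. Its stable term $\mP L$ is perfect, and by induction
each of its terms contains every perfect subalgebra. Thus $\mP L$ is the
largest perfect subalgebra of $L$. Images of perfect algebras are
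perfect, so a homomorphism $L\to M$ sends $\mP L$ into $\mP M$.

\begin{lemma}\label{radical}
If $\mP L$ is an ideal, then $\mP(L/\mP L)=0$.
\end{lemma}

\begin{proof}
Let $S\subseteq L$ be the preimage of $\mP(L/\mP L)$. Then
$S=S^2+\mP L$ and $\mP L=(\mP L)^2\subseteq S^2$. So $S$ is perfect, and
$S=\mP L$.
\end{proof}

\section{Mapping spaces and nullification}

\noindent{\bf Mapping spaces.}
We denote by $\map(X,Z)$ the derived mapping space, based at the zero
map. We use two properties which hold in every pointed model category;
see \cite[Chapters~17 and~19]{Hir} and \cite[Chapters~5 and~6]{Ho}.
First, $\pi_0\map(X,Z)$ is the set $[X,Z]$ of homotopy classes.
Second, $\map(-,Z)$ takes homotopy colimits to homotopy limits. In
particular it takes coproducts of cofibrant objects to products, and
cofibre sequences to fibre sequences. For $x$ of degree $0$, the
free-forgetful adjunction gives $[\mO(x),Z]\cong\pi_0(Z)$.

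\heading{$X$-nullification.}
An algebra $Z$ is {\it $X$-null} if $\map(X,Z)$ is weakly contractible.
A map $A\to B$ is an {\it $X$-equivalence} if $\map(B,Z)\to\map(A,Z)$ is
a weak equivalence for every $X$-null $Z$. An {\it $X$-nullification} of
$A$ is an $X$-equivalence from $A$ to an $X$-null algebra. By Yoneda's
lemma it is unique up to unique isomorphism under $A$ in the homotopy
category. We shall produce it as a natural diagram
$A\stackrel{\simeq}{\longleftarrow}A'\longrightarrow A^+$ with $A'$
cofibrant, and abbreviate this to $A\to A^+$.

\section{The plus-construction}

\noindent{\bf The universal acyclic algebra.}
We recall the definition from \cite[Section~3]{CRS}. An {\it $\mO$-tree}
is a rooted tree in which every vertex has a finite ordered set of at
least two successors, and every vertex $w$ of odd level, with successors
$w_1,\dots,w_k$, is labelled by an operation $o_w\in\mO(k)_0$. The root
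has level $0$. Choose one $\mO$-tree in each isomorphism class and let
$V$ be the set of all their vertices of even level. Let $F$ be the free
algebra on generators $x_v$ of degree $0$, for $v\in V$, and set
$$
p_v=\sum_{w\text{ successor of }v}o_w(x_{w_1},\dots,x_{w_k})\in F .
$$
Then $\U$ is obtained from $F$ by freely adjoining generators $y_v$ of
degree $1$ with\footnote{In \cite{CRS} the summand belonging to a tree
is introduced as the telescope of the free algebras $U_r$ on the $x_v$
of level $2r$, along $x_v\mapsto p_v$, and is then given by this
presentation. Indeed the subalgebra on the $x_v$ of level $\le2r$ and
the $y_v$ of level $<2r$ is $U_r$ with the pairs $(x_v-p_v,\,y_v)$ of
level $<2r$ freely adjoined. Killing these pairs gives weak equivalences
onto the $U_r$, compatible as $r$ varies.}
$$
dy_v=x_v-p_v .
$$
The complex $Q\U$ has basis $x_v,y_v$ with $dy_v=x_v$, so that
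$H^Q_*(\U)=0$.

\begin{lemma}\label{images}
For any algebra $Z$, the union of the images of
$\pi_0f\colon\pi_0(\U)\to\pi_0(Z)$, for $f\in\Hom(\U,Z)$, is
$\mP\pi_0(Z)$.
\end{lemma}

\begin{proof}
The algebra $\pi_0(\U)$ is generated by the decomposable classes
$[x_v]=[p_v]$. It is therefore perfect, and its images lie in
$P=\mP\pi_0(Z)$.

Conversely, let $a\in P=P^2$. Write $a$ as a sum of operations of arity
at least $2$ applied to elements of $P$, adding zero terms so as to have
at least two summands. Do the same with each of these elements, and so
on. This produces an $\mO$-tree and elements $a_v\in P$, with $a$ at the
root, which solve the equations $x_v=p_v$. Put $a_v=0$ on the other
trees. Send $x_v$ to a cycle representing $a_v$. The image of $x_v-p_v$
is then a boundary, and we send $y_v$ to a chain which bounds it.
\end{proof}

The following proposition is the heart of the proof.

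\begin{proposition}\label{null}
An algebra $Z$ is $\U$-null if and only if $\mP\pi_0(Z)=0$.
\end{proposition}

\begin{proof}
Define $g\colon F\to F$ by $g(x_v)=x_v-p_v$. Then $\U$ is the push-out
along $g$ of the cofibration $F\to\mO(x_v,y_v;\,dy_v=x_v)$, whose target
is weakly equivalent to $0$ by admissibility. So $\U$ is the homotopy
cofibre of $g$, and we have a fibre sequence
$$
\map(\U,Z)\longrightarrow\map(F,Z)
\stackrel{g^*}{\longrightarrow}\map(F,Z).
$$

We claim that $g^*$ is the identity on $\pi_n$ for $n\ge1$. Put
$G=\pi_n\map(\mO(x),Z)$, so that $\pi_n\map(F,Z)=G^V$. The element
$x_v-p_v$ involves only a finite set $S\subset V$ of generators. Hence
the $v$-th coordinate of $g^*$ is the projection $G^V\to G^S$ followed
by the homomorphism $h\colon G^S\to G$ induced by $x\mapsto x_v-p_v$.
The inclusion of the $u$-th factor in $G^S$ is induced by sending $x_u$
to $x$ and all other generators to $0$. This substitution kills $p_v$,
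since each term of $p_v$ is multilinear in at least two distinct
generators. Therefore $h$ is the identity on the $v$-th factor and is
trivial on the others. As $S$ is finite, $h$ is the $v$-th projection,
which proves the claim.

The long exact sequence now shows that $\pi_n\map(\U,Z)=0$ for $n\ge1$,
and that a map $\U\to Z$ is null-homotopic if and only if its
restriction to $F$ is. Since $[F,Z]=\pi_0(Z)^V$, this means that the map
is zero on $\pi_0$. So $Z$ is $\U$-null if and only if every map
$\U\to Z$ is zero on $\pi_0$, and we conclude by Lemma~\ref{images}.
\end{proof}

A {\it plus-construction} of $A$ is a map inducing an isomorphism in
Quillen homology and the quotient by $\mP\pi_0(A)$ on $\pi_0$.

\begin{theorem}\label{plus}
Let $\mO$ be an admissible operad and let $A$ range over the
$\mO$-algebras for which $\mP\pi_0(A)$ is an ideal. The
$\U$-nullification $A\to A^+$ exists and is a functorial
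plus-construction:
\begin{itemize}
\item[(i)] $A^+\simeq\Cof\bigl(\coprod_{f\in\Hom(\U,A)}\U\to A\bigr)$;
\item[(ii)] $\pi_0(A^+)\cong\pi_0(A)/\mP\pi_0(A)$;
\item[(iii)] $H^Q_*(A)\cong H^Q_*(A^+)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $W\to A\to B$ be the cofibre sequence in (i), which is functorial in
$A$. As $W$ is a coproduct of copies of $\U$, we have $H^Q_*(W)=0$, and
$\map(W,Z)$ is weakly contractible for every $\U$-null $Z$. Hence
$A\to B$ is both an $H^Q_*$-isomorphism and a $\U$-equivalence. By
(\ref{pizero}) and Lemma~\ref{images},
\begin{equation}\label{onestep}
\pi_0(B)\cong\pi_0(A)/\langle\mP\pi_0(A)\rangle .
\end{equation}
Since $\mP\pi_0(A)$ is an ideal, this is $\pi_0(A)/\mP\pi_0(A)$. By
Lemma~\ref{radical} and Proposition~\ref{null} the algebra $B$ is
$\U$-null. Thus $A\to B$ is the $\U$-nullification, and it has the three
properties.
\end{proof}

\heading{Classical operads.}
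Suppose that $\pi_0\mO$ is the associative, commutative, Lie, or Leibniz
operad. Then the square of an ideal $I\subseteq L$ is an ideal. For
$u,v\in I$ and $a\in L$, this follows from $a(uv)=(au)v$ and
$(uv)a=u(va)$ in the first two cases, and from
$$
[[u,v],a]=[[u,a],v]+[u,[v,a]],\qquad
[a,[u,v]]=[[a,u],v]-[[a,v],u]
$$
in the last two. So the derived series consists of ideals, and
Theorem~\ref{plus} applies to every $\mO$-algebra. This includes the Lie
and Leibniz algebras up to homotopy used in \cite[Section~5]{CRS}.

\section{Perfect subalgebras which are not ideals}

For a discrete algebra $L$, let $\bP L$ be the intersection of all
ideals $I$ with $\mP(L/I)=0$. A perfect subalgebra of $L/\bP L$ vanishes
in each such $L/I$ and is therefore zero. So $\bP L$ is the smallest of
these ideals. It contains $\mP L$, with equality when $\mP L$ is an
ideal, by Lemma~\ref{radical}.

In general one has to cone off maps from $\U$ repeatedly, as in the
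usual construction of nullifications of spaces \cite{An,Bou}.

\begin{theorem}\label{general}
Over any admissible operad, the $\U$-nullification $A\to A^+$ exists for
every $A$ and is functorial. It induces an isomorphism in Quillen
homology, and $\pi_0(A^+)\cong\pi_0(A)/\bP\pi_0(A)$. It is the cofibre
in Theorem~{\rm\ref{plus}(i)} if and only if $\mP\pi_0(A)$ generates the
ideal $\bP\pi_0(A)$.
\end{theorem}

\begin{proof}
Choose a cofibration $j\colon\U\to C$ with $C$ $\mathbb N$-graded and
$C\simeq0$, and let $A'$ be the functorial cofibrant replacement of $A$.
The small object argument \cite[Theorem~2.1.14]{Ho} gives a natural map
$A'\to A^+$ which is a transfinite composite of push-outs of $j$, and
such that every map $\U\to A^+$ extends over $C$. Every such map is then
zero on $\pi_0$. By Lemma~\ref{images} we have $\mP\pi_0(A^+)=0$, so
$A^+$ is $\U$-null by Proposition~\ref{null}.

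Each of the push-outs is the homotopy cofibre of a map from $\U$. As in
the proof of Theorem~\ref{plus}, it is a $\U$-equivalence, an
$H^Q_*$-isomorphism, and a surjection on $\pi_0$. These properties pass
to transfinite composites of cofibrations between cofibrant algebras,
because $\map(-,Z)$ takes them to homotopy limits, while $Q$ and
homology commute with filtered colimits.

The kernel of $\pi_0(A)\to\pi_0(A^+)$ contains $\bP\pi_0(A)$, since
$\mP\pi_0(A^+)=0$. Conversely, the discrete algebra
$\pi_0(A)/\bP\pi_0(A)$ is $\U$-null by Proposition~\ref{null}. The
projection of $A$ onto it thus factors through $A^+$ in the homotopy
category, which gives the other inclusion.

Finally, in the proof of Theorem~\ref{plus} we used no hypothesis to see
that $A\to B$ is a $\U$-equivalence and that (\ref{onestep}) holds. By
Proposition~\ref{null}, $B$ is $\U$-null exactly when
$\langle\mP\pi_0(A)\rangle=\bP\pi_0(A)$.
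\end{proof}

If the model category is left proper, as it is taken to be in
\cite{CRS}, pushing out the cofibration $A'\to A^+$ along $A'\to A$
turns the coaugmentation into a strict natural map. By uniqueness, the
resulting functor is equivalent to the nullification $P_\U$ used there.

\heading{Example.}
Let $R=\Q$ and let $\mO$ be the free operad on one binary operation of
degree $0$, without symmetry. It is admissible, as is every operad over
$\Q$ \cite{Hin}, and it is also cofibrant. Let $L$ be the discrete
algebra with basis $e,f_0,f_1,\dots$ and products
$$
ee=e,\qquad f_jf_k=f_{k+1},\qquad ef_k=f_{k+2}-f_{k+1},\qquad f_ke=0 .
$$
If $L_n$ is the span of $e$ and the $f_k$ with $k\ge n$, then $L_0=L$
and $(L_n)^2=L_{n+1}$. The intersection of the $L_n$ is the perfect
algebra $\Q e$. Hence $\mP L=\Q e$, which is not an ideal.

Let $M$ be the algebra with basis $a,b$ in which all four products of
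basis elements equal $b$. Sending $e$ to $0$, $f_0$ to $a$, and the
other $f_k$ to $b$ defines a surjective homomorphism $L\to M$. Its
kernel is spanned by $e$ and the elements $ef_k$, so it is
$\langle e\rangle$. By (\ref{onestep}), the cofibre $B$ in (i) has
$\pi_0(B)\cong M$, of dimension $2$. But $\mP M=\Q b\neq0$, so $B$ is
not $\U$-null. In fact $\bP L=L_1$, and $\pi_0(L^+)$ has dimension $1$.

Thus (i) is false for $L$. Since (i) does not mention $\mP$, no other
reading of the words ``maximal perfect ideal'' makes
\cite[Theorem~3.1]{CRS} true for all algebras over all admissible
operads.

\begin{thebibliography}{99}

\bibitem{An} G.~A. Anderson, {\it Localization with respect to a class
of spaces}, Rocky Mountain J. Math. {\bf 13} (1983), no.~1.

\bibitem{BC} A.~J. Berrick and C.~Casacuberta, {\it A universal space
for plus-constructions}, Topology {\bf 38} (1999), 467--477.

\bibitem{Bou} A.~K. Bousfield, {\it Localization and periodicity in
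unstable homotopy theory}, J. Amer. Math. Soc. {\bf 7} (1994), 831--873.

\bibitem{CRS} D.~Chataur, J.~L. Rodr\'{\i}guez, and J.~Scherer,
{\it Plus-construction of algebras over an operad, cyclic and Hochschild
homologies up to homotopy}, arXiv:math/0301130 (2003). A version for
cofibrant operads appeared as {\it Realizing operadic
plus-constructions as nullifications}, $K$-Theory {\bf 33} (2004). All
our references and comments concern the arXiv text.

\bibitem{HS} F.~Hebestreit and P.~Scholze, {\it A note on higher almost
ring theory}, arXiv:2409.01940.

\bibitem{Hin} V.~Hinich, {\it Homological algebra of homotopy algebras},
Comm. Algebra {\bf 25} (1997), 3291--3323.

\bibitem{Hir} P.~S. Hirschhorn, {\it Model categories and their
localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Ho} M.~Hovey, {\it Model categories}, Math. Surveys Monogr. 63,
Amer. Math. Soc., 1999.

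\bibitem{La} T.~Lawson, {\it The plus-construction, Bousfield
localization, and derived completion}, J. Pure Appl. Algebra {\bf 214}
(2010), 596--604.

\bibitem{Li} M.~Livernet, {\it On a plus-construction for algebras over
an operad}, $K$-Theory {\bf 18} (1999), 317--337.

\bibitem{Pi} T.~Pirashvili, {\it Analogue of the Quillen $+$
construction for Lie algebras}, Trudy Tbiliss. Mat. Inst. {\bf 78}
(1985).

\end{thebibliography}

\end{document}
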